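\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Xs}{X_{\rm sym}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A short construction of smooth travelling waves for the inviscid surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravejat and Smets obtained smooth travelling vortex pairs for the inviscid surface quasi-geostrophic equation by minimizing an energy on its Nehari manifold. We give a short proof of their theorem, based on one energy-decreasing map: symmetrize, invert the half-Laplacian, and rescale. A fixed number of iterations makes any minimizing sequence equicontinuous and confines its active scalars to a fixed compact set. The Arzel\`a--Ascoli theorem then provides the minimizer.
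\end{abstract}

\section{Introduction}

The inviscid surface quasi-geostrophic equation
\begin{equation}
\label{eq:sqg}
\tag{SQG}
\partial_t \theta + u \cdot \nabla \theta = 0, \qquad u = \nabla^\perp \psi, \qquad (-\Delta)^\frac12 \psi = \theta,
\end{equation}
governs the transport of an active scalar $\theta$ in the plane. Here points are written $x = (r,z)$, and $\nabla^\perp = (-\partial_z, \partial_r)$. Much of its mathematical interest comes from the analogy with the three-dimensional Euler equation described in~\cite{CMT}. Non-stationary global smooth solutions were found by Castro, C\'ordoba and G\'omez-Serrano~\cite{CCG} through bifurcation, and by Gravejat and Smets~\cite{GS} through the calculus of variations. This note gives a simpler proof of the latter result.

A smooth wave $\theta = \Theta(r, z - ct)$ with stream function $\psi = \Psi(r, z - ct)$ satisfies the transport equation if and only if
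\begin{equation}
\label{eq:orth}
\nabla^\perp (\Psi - cr) \cdot \nabla \Theta = 0,
\end{equation}
and this holds when $\Theta$ is locally a function of $\Psi - cr$. As in~\cite{GS}, we fix $c, k > 0$ and look for profiles $\Psi$ and $\Theta$, both odd in $r$, such that
\begin{equation}
\label{eq:main}
(-\Delta)^\frac12 \Psi = \Theta \ \text{ on } \R^2, \qquad \Theta = f(\Psi - cr - k) \ \text{ on } \HH := \{ r \geq 0 \}.
\end{equation}
The hypotheses on the nonlinearity are
\begin{equation}
\label{eq:H}
\tag{$H$}
\begin{cases}
f \in \mathcal{C}^\infty(\R, \R), \quad f \not\equiv 0, \quad f = 0 \text{ on } (-\infty, 0],\\
f'''(s) \geq 0 \ \text{ and } \ f(s) \leq C s^\nu \ \text{ for } s \geq 0, \text{ with some } C > 0 \text{ and } \nu < 3.
\end{cases}
\end{equation}
Let $F(s) := \int_0^s f$, and let $\Xs$ be the space of functions in $L^4(\R^2) \cap \dot{H}^\frac12(\R^2)$ that are odd in $r$. The energy and the Nehari manifold associated with~\eqref{eq:main} are
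\begin{gather*}
E(\Psi) := \frac12 \int_{\R^2} \Psi (-\Delta)^\frac12 \Psi - 2 \int_\HH F(\Psi - cr - k),\\
\cN := \big\{ \Psi \in \Xs \setminus \{ 0 \} : E'(\Psi)(\Psi) = 0 \big\}.
\end{gather*}

\begin{thm}[Gravejat and Smets~\cite{GS}]
\label{thm:main}
Let $c, k > 0$ and assume~\eqref{eq:H}. The infimum of $E$ over $\cN$ is attained at a smooth function $\Psi$ with the following properties. The function $\Theta$ that is odd in $r$ and equals $f(\Psi - cr - k)$ on $\HH$ is smooth and not identically zero, and $\theta(r,z,t) = \Theta(r, z - ct)$ solves~\eqref{eq:sqg}. Moreover $\Theta$ is even in $z$. On $\HH$ it is non-negative, compactly supported, and non-increasing in $|z|$, the decrease being strict as long as $\Theta$ is positive.
\end{thm}

The theorem is the counterpart of results of Fraenkel and Berger~\cite{FB} and Norbury~\cite{No} for the Euler equation. Godard-Cadillac~\cite{Go} extended it to other powers of the Laplacian, keeping the scheme of~\cite{GS}. Other travelling pairs have since been obtained by Lyapunov--Schmidt reduction~\cite{ADPMW} and by constrained maximization over the active scalar~\cite{CQZZ}; these constructions solve different problems from the minimization on $\cN$.

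In~\cite{GS,Go}, the central step is a compactness lemma for the truncations $(\Psi - cr - k)_+$, proved through a bound on their fractional Sobolev norm and two tail estimates. It is preceded by a study of the differentiable structure of $\cN$ and by two rearrangement inequalities for that norm. It is followed by a passage from weak to strong convergence, a regularity bootstrap, and a decay estimate. Our observation is that the bootstrap can be run on the minimizing sequence itself, before any solution is known. It then gives compactness and compact support at once. One energy inequality both permits this and yields the Euler--Lagrange equation, and the other steps just listed are no longer needed.

The idea of improving a competitor by solving a linear problem and rescaling, with the energy controlled by convexity, goes back to Nehari's work on ordinary differential equations~\cite{Ne}. Related monotone iterations were used by Eydeland and Turkington~\cite{ET} to compute steady vortices. Steiner symmetrization of the vorticity against the Green function of a half-plane is also a standard device; see Burton~\cite{Bu} and, in the fractional case, \cite{CQZZ} and the similar kernel computation in~\cite{Go}. What we add is the combination of these two ideas into a map that has a compact iterate, although the domain is unbounded and the problem is invariant under vertical translations.

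\section{Strategy of the proof}
\label{sec:strategy}

We equip $\Xs$ with the Hilbert norm $\| \Psi \|^2 := \frac12 \int_{\R^2} \Psi (-\Delta)^\frac12 \Psi$, with scalar product $\langle \cdot, \cdot \rangle$. On $\HH$ we set
$$
q := cr + k, \qquad \omega_\Psi := f(\Psi - q).
$$
Thus $E(\Psi) = \| \Psi \|^2 - 2 \int_\HH F(\Psi - q)$, and a non-zero $\Psi$ lies in $\cN$ if and only if $\| \Psi \|^2 = \int_\HH \omega_\Psi \Psi$. Constants depend only on $c$, $k$, $f$ and the exponents involved.

We use four classical facts; see~\cite[Chapters 3, 4 and 8]{LL} for the first three and~\cite[Chapter 13, \S 3]{Ta} for the last.
\begin{itemize}
\item \emph{Sobolev:} $\| \Psi \|_{L^4} \leq C \| \Psi \|$.
\item \emph{Hardy--Littlewood--Sobolev:} the operator $(-\Delta)^{-\frac12}$, which is the convolution with $1/(2\pi|x|)$, is bounded from $L^\sigma(\R^2)$ to $L^{2\sigma/(2 - \sigma)}(\R^2)$ for $1 < \sigma < 2$.
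\item \emph{Riesz:} if $g \geq 0$ is even on $\R$ and non-increasing on $\R_+$, then the integral $\iint a(z) g(z - z') b(z') \, dz \, dz'$ does not decrease when $a, b \geq 0$ are replaced by their symmetric non-increasing rearrangements.
\item \emph{Moser:} for each integer $m \geq 0$, the class $H^m_{\rm loc} \cap L^\infty_{\rm loc}$ is stable under $v \mapsto f(v)$, since $f$ is smooth.
\end{itemize}

For $\omega \in L^\frac43(\HH)$, let $G\omega$ be the image under $(-\Delta)^{-\frac12}$ of the odd extension of $\omega$. The operator $G$ is bounded from $L^\frac43(\HH)$ to $\Xs$, and
\begin{equation}
\label{eq:G}
\langle G\omega, \Phi \rangle = \int_\HH \omega \, \Phi \qquad \text{for all } \Phi \in \Xs.
\end{equation}
Indeed, for test functions $\omega$ this is Plancherel's formula, and the general case follows by density from the first two facts.

We begin with the elementary properties of $\cN$.

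\begin{lem}
\label{lem:nehari}
If $\Phi \in \Xs \setminus \{ 0 \}$ is non-negative on $\HH$, then $t\Phi \in \cN$ for exactly one $t > 0$. The energy is continuous, the set $\cN$ is closed, and there is $\beta > 0$ such that
\begin{equation}
\label{eq:bounds}
\beta \leq \| \Psi \|^2 \leq 3 E(\Psi) \qquad \text{for all } \Psi \in \cN.
\end{equation}
\end{lem}

In particular $\alpha := \inf_\cN E$ is finite and positive. Call a function \emph{Steiner symmetric} if, on $\HH$, it is non-negative, even in $z$, and non-increasing in $|z|$. For $\Psi \in \cN$, let $\Psi^\sharp$ be the function on $\HH$ obtained by symmetric non-increasing rearrangement of the positive part $\Psi_+$ on each vertical line. We define
$$
\omega_\Psi^\sharp := f(\Psi^\sharp - q), \qquad S(\Psi) := t_\Psi \, G\omega_\Psi^\sharp,
$$
where $t_\Psi > 0$ is chosen so that $S(\Psi) \in \cN$.

\begin{prop}
\label{prop:descent}
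The map $S : \cN \to \cN$ is well defined and its values are Steiner symmetric. For every $\Psi \in \cN$, we have $t_\Psi \leq \| S(\Psi) \| / \| \Psi \|$ and
$$
E(S(\Psi)) \leq E(\Psi).
$$
If the two energies are equal, then $\Psi = G\omega_\Psi$.
\end{prop}

Consequently $S$ maps the set $\cA := \{ \Psi \in \cN : E(\Psi) \leq \alpha + 1 \}$ into itself, and~\eqref{eq:bounds} shows that $t_\Psi$ is bounded on $\cA$. Each application of $S$ improves integrability, which leads to

\begin{prop}
\label{prop:confine}
There exist an integer $N \geq 1$, a number $L > 0$ and a compact rectangle $Q \subset \{ r > 0 \}$ such that every $\Psi \in S^N(\cA)$ satisfies
$$
|\Psi(x) - \Psi(y)| \leq L |x - y|^\frac12 \ \text{ for } x, y \in \R^2, \qquad \omega_\Psi = 0 \ \text{ on } \HH \setminus Q.
$$
\end{prop}

The existence of a minimizer follows. Applying $S^N$ to a minimizing sequence in $\cA$, we obtain a minimizing sequence $(\Psi_n)$ in $S^N(\cA)$. These functions are equicontinuous and vanish for $r = 0$. By the Arzel\`a--Ascoli theorem, we may assume that $\Psi_n$ converges uniformly on $Q$, and also that $t_{\Psi_n}$ converges. Since $\Psi_n$ is Steiner symmetric, we have $\omega_{\Psi_n}^\sharp = \omega_{\Psi_n}$. These functions converge uniformly on $Q$ and vanish elsewhere, so they converge in $L^\frac43(\HH)$. Hence
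$$
S(\Psi_n) = t_{\Psi_n} \, G\omega_{\Psi_n}
$$
converges strongly in $\Xs$. By Lemma~\ref{lem:nehari} and Proposition~\ref{prop:descent}, its limit $\Psi_\infty$ lies in $\cN$ and has energy $\alpha$.

Now set $\Psi_* := S^N(\Psi_\infty)$. This is again a minimizer; it is Steiner symmetric and satisfies the conclusions of Proposition~\ref{prop:confine}. As $S$ cannot lower its energy, Proposition~\ref{prop:descent} gives $\Psi_* = G\omega_{\Psi_*}$. In other words, $\Psi_*$ and the odd extension $\Theta_*$ of $\omega_{\Psi_*}$ solve~\eqref{eq:main}. The function $\Theta_*$ is Steiner symmetric, its restriction to $\HH$ is supported in $Q$, and it is non-zero because $\Psi_* \neq 0$. The remaining assertions of Theorem~\ref{thm:main} are contained in

\begin{prop}
\label{prop:smooth}
The functions $\Psi_*$ and $\Theta_*$ are smooth and satisfy~\eqref{eq:orth}. Moreover $\partial_z \Theta_* < 0$ at every point of $\HH$ where $z > 0$ and $\Theta_* > 0$.
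\end{prop}

\section{Details of the proofs}

\subsection{Proof of Lemma~\ref{lem:nehari}}

We first record what is needed about $f$. By~\eqref{eq:H}, the functions $f$, $f'$ and $f''$ are non-negative, and $f'$ is convex with $f'(0) = 0$. For $0 < \lambda \leq 1$, this gives $f'(\lambda s) \leq \lambda f'(s)$, and after integration $f(\lambda s) \leq \lambda^2 f(s)$. In particular $\nu \geq 2$. Moreover $f(\lambda s - q) \leq f(\lambda (s - q)) \leq \lambda^2 f(s - q)$, so that
\begin{equation}
\label{eq:mono}
s \mapsto f(s - q)/s^2 \ \text{ is non-decreasing on } (0, \infty).
\end{equation}
Comparing this quotient with its value at $a$ in the integral $\int_a^b f(s - q) \, ds$, we find
\begin{equation}
\label{eq:tangent}
F(b - q) - F(a - q) \geq \frac{f(a - q)}{3a^2} \, (b^3 - a^3) \qquad \text{for all } a, b \geq 0,
\end{equation}
where the quotient is read as $0$ if $a = 0$. Finally, $f(s - q)$ vanishes for $s \leq k$, and therefore
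\begin{equation}
\label{eq:growth}
0 \leq f(s - q) \leq C_\mu |s|^\mu \qquad \text{for all } s \in \R \text{ and } \mu \geq \nu.
\end{equation}

By~\eqref{eq:growth} with $\mu = 3$, the Sobolev inequality and dominated convergence, both $E$ and $\Psi \mapsto \int_\HH \omega_\Psi \Psi$ are continuous on $\Xs$. On $\cN$, the same bounds give $\| \Psi \|^2 = \int_\HH \omega_\Psi \Psi \leq C \| \Psi \|^4$. This proves the first inequality in~\eqref{eq:bounds}, and hence that $\cN$ is closed. Taking $b = 0$ in~\eqref{eq:tangent} yields $3F(\Psi - q) \leq \omega_\Psi \Psi$, from which the second inequality follows.

For $\Phi$ as in the statement, the condition $t\Phi \in \cN$ reads
$$
t J(t) = \| \Phi \|^2, \qquad \text{where } J(t) := \int_\HH \frac{f(t\Phi - q)}{t^2} \, \Phi.
$$
The function $J$ is continuous and non-negative on $(0, \infty)$. It is non-decreasing by~\eqref{eq:mono}, and positive for large $t$ because $f \not\equiv 0$. So $tJ(t)$ takes each positive value exactly once. \qed

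\subsection{Proof of Proposition~\ref{prop:descent}}

Write $\omega := \omega_\Psi$, $\omega^\sharp := \omega_\Psi^\sharp$ and $\Phi := G\omega^\sharp$, and set
$$
A := \| \Psi \|^2, \qquad B := \| \Phi \|^2 = \int_\HH \omega^\sharp \Phi.
$$
Since $q$ is constant on each vertical line and $f$ is non-decreasing, $\omega^\sharp$ is the rearrangement of $\omega$ on these lines. In particular it has the same $L^\sigma$ norms as $\omega$, and it lies in $L^\frac43(\HH)$ by~\eqref{eq:growth}. Equimeasurability also gives
\begin{equation}
\label{eq:equi}
\int_\HH \omega^\sharp \Psi^\sharp = \int_\HH \omega \Psi = A, \qquad \int_\HH F(\Psi^\sharp - q) = \int_\HH F(\Psi - q).
\end{equation}

On $\HH$, the operator $G$ has the kernel $g_{r,r'}(z - z')$, where
\begin{align*}
g_{r,r'}(\zeta) & := \frac{1}{2\pi} \bigg( \frac{1}{\sqrt{(r - r')^2 + \zeta^2}} - \frac{1}{\sqrt{(r + r')^2 + \zeta^2}} \bigg)\\
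& \phantom{:}= \frac{1}{4\pi} \int_{(r - r')^2}^{(r + r')^2} \frac{d\tau}{(\tau + \zeta^2)^\frac32}.
\end{align*}
For $r, r' > 0$, this function is positive, even, and strictly decreasing in $|\zeta|$. The convolution of two non-negative symmetric non-increasing functions on $\R$ is again of this type, as one sees by writing them as superpositions of indicators of centred intervals. Hence $\Phi$ is Steiner symmetric. Applying the Riesz inequality for each pair $(r, r')$, we also obtain
\begin{equation}
\label{eq:BA}
B \geq \int_\HH \omega \, G\omega = \| G\omega \|^2 = A + \| G\omega - \Psi \|^2.
\end{equation}
The last equality holds because $\langle G\omega, \Psi \rangle = A$, by~\eqref{eq:G} and~\eqref{eq:equi}. Thus $\| \Phi \| \geq \| \Psi \| > 0$. Lemma~\ref{lem:nehari} then defines $t_\Psi$, and $t_\Psi = \| S(\Psi) \| / \| \Phi \| \leq \| S(\Psi) \| / \| \Psi \|$.

It remains to compare the energies. Let $t > 0$. We integrate~\eqref{eq:tangent} with $a = \Psi^\sharp$ and $b = t\Phi$, and use~\eqref{eq:equi}, to get
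$$
\int_\HH F(t\Phi - q) - \int_\HH F(\Psi - q) \geq \frac{t^3}{3} \int_\HH \frac{\omega^\sharp \Phi^3}{(\Psi^\sharp)^2} - \frac{A}{3}.
$$
By H\"older's inequality,
$$
B = \int_\HH \omega^\sharp \Phi \leq \bigg( \int_\HH \omega^\sharp \Psi^\sharp \bigg)^\frac23 \bigg( \int_\HH \frac{\omega^\sharp \Phi^3}{(\Psi^\sharp)^2} \bigg)^\frac13,
$$
so the last integral is at least $B^3/A^2$. It follows that
$$
E(t\Phi) - E(\Psi) \leq t^2 B - \frac{2 t^3 B^3}{3 A^2} - \frac{A}{3} \leq \frac{A}{3} \Big( \frac{A^3}{B^3} - 1 \Big),
$$
the middle expression being largest at $t = A^2/B^2$. By~\eqref{eq:BA}, the right-hand side is non-positive, and it is negative unless $\Psi = G\omega$. We conclude by taking $t = t_\Psi$. \qed

\subsection{Proof of Proposition~\ref{prop:confine}}

Let $M_n(\sigma)$ be the supremum of $\| \omega_\Psi \|_{L^\sigma}$ over $\Psi \in S^n(\cA)$. The set $\cA$ is bounded in $L^4$ by~\eqref{eq:bounds}, so $M_0(4/3)$ is finite by~\eqref{eq:growth}.

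Suppose that $M_n(\sigma)$ is finite for some $4/3 \leq \sigma < 2$. Recall that $t_\Psi$ is bounded on $\cA$ and that $\omega_\Psi^\sharp$ has the same norms as $\omega_\Psi$. The Hardy--Littlewood--Sobolev inequality therefore shows that $S^{n+1}(\cA)$ is bounded in $L^p$, with
$$
p := \frac{2\sigma}{2 - \sigma} \geq 3\sigma.
$$
By~\eqref{eq:growth} with $\mu = p/\sigma'$, the number $M_{n+1}(\sigma')$ is then finite for all $1 \leq \sigma' \leq p/\nu$. So each step allows us to multiply the exponent by any factor between $1$ and $3/\nu > 1$. After finitely many steps, $M_n(12/7)$ is finite. For $\sigma = 12/7$ we have $p = 12$, so that $M_{n+1}(4)$ is finite. We set $N := n + 2$.

Every $\Psi \in S^N(\cA)$ is now the convolution of $1/|x|$ with a function that is bounded in $L^\frac43 \cap L^4$, uniformly in $\Psi$. By H\"older's inequality and scaling,
$$
|\Psi(x + h) - \Psi(x)| \leq C \bigg( \int_{\R^2} \Big| \frac{1}{|y + h|} - \frac{1}{|y|} \Big|^\frac43 dy \bigg)^\frac34 = L |h|^\frac12.
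$$
The integral converges, since its integrand has integrable singularities and decays like $|y|^{-\frac83}$.

Finally, let $(r,z) \in \HH$ be a point where $\omega_\Psi > 0$. As $\Psi(0,z) = 0$, we have
$$
cr + k < \Psi(r,z) \leq L r^\frac12,
$$
whence $(k/L)^2 \leq r \leq (L/c)^2$. Set $\delta := (k/2L)^2$. The H\"older estimate gives $\Psi \geq k/2$ on the segment $[r, r + \delta] \times \{ z \}$, and the Steiner symmetry extends this bound to $[r, r + \delta] \times [-|z|, |z|]$. Therefore
$$
2 \delta |z| \Big( \frac{k}{2} \Big)^4 \leq \int_\HH \Psi^4 \leq C.
$$
These bounds on $r$ and $|z|$ define the rectangle $Q$. \qed

\subsection{Proof of Proposition~\ref{prop:smooth}}

The function $\Theta_*$ is continuous with compact support, so it belongs to $L^2(\R^2)$. Suppose that $\Theta_* \in H^m(\R^2)$. Then $\nabla \Psi_* = \nabla (-\Delta)^{-\frac12} \Theta_*$ belongs to $H^m(\R^2)$, and $\Psi_*$ is continuous. By Moser's result, $f(\Psi_* - cr - k)$ belongs to $H^{m+1}_{\rm loc}$. Since its restriction to $\HH$ is supported in $Q$, away from the axis, we obtain $\Theta_* \in H^{m+1}(\R^2)$. By induction, $\Theta_*$ and $\Psi_*$ are smooth.

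For $r > 0$ we have $\Theta_* = f(\Psi_* - cr - k)$, and for $r < 0$ oddness gives $\Theta_* = -f(-(\Psi_* - cr) - k)$. Near the axis $\Theta_*$ vanishes. Hence~\eqref{eq:orth} holds everywhere.

Lastly, $\partial_z \Theta_*$ is odd in $z$. In the quadrant $\{ r, z > 0 \}$, it is non-positive and not identically zero. Thus, for $r, z > 0$,
$$
\partial_z \Psi_*(r,z) = \int_0^\infty \!\! \int_0^\infty \big( g_{r,r'}(z - z') - g_{r,r'}(z + z') \big) \, \partial_z \Theta_*(r',z') \, dz' \, dr' < 0.
$$
By convexity, $f'$ is positive wherever $f$ is, and the last assertion follows. This completes the proof of Proposition~\ref{prop:smooth} and of Theorem~\ref{thm:main}. \qed

\end{document}
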